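\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hg}{\hat{\gamma}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Signature and natural length of SLE curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the length of an SLE curve can be read from the decay of its iterated integrals. Let $0<\kappa<8$ and $d=1+\kappa/8$, and let $S^{n}$ be the $n$th term in the signature of a chordal SLE$_{\kappa}$ curve in a bounded Dini-smooth domain. Then $(\Gamma(1+n/d)\|S^{n}\|)^{d/n}$ converges almost surely, at a polynomial rate, to a positive deterministic multiple of the natural length of the curve. This leads to an explicit formula which recovers the curve, in its natural parametrisation, from its signature. The proof rests on two deterministic results. The first bounds the size of the signature from below by the roughness of the winding number. The second shows that, for a class of fractal curves, the norm of the signature is almost multiplicative under concatenation.
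\end{abstract}
\maketitle
\textit{\small Keywords}{\small:} {\footnotesize Rough path theory; Signature asymptotics; SLE curves; Natural parametrisation.}

\section{Introduction}

The iterated integrals
\[
S^{n}(\gamma)_{s,t}=\int_{s<t_{1}<\cdots<t_{n}<t}\dd\gamma_{t_{1}}\otimes\cdots\otimes\dd\gamma_{t_{n}},\qquad n\geq0,
\]
were studied by K.T. Chen \cite{Chen} and together form the signature of the path $\gamma$ on $[s,t]$. Hambly and Lyons \cite{HL} proved that they determine a path of bounded variation up to tree-like pieces. Boedihardjo, Ni and Qian \cite{BNQ} identified some of them with moments of the winding number. They deduced that a simple planar curve with finite $p$ variation, $p<2$, is determined by its signature up to translation and reparametrisation, and applied this to SLE$_{\kappa}$ for $\kappa\leq4$. Uniqueness for all weakly geometric rough paths followed in \cite{BGLY}. These theorems do not say how the geometry of a fractal curve is to be read from its signature.

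We have two aims:

1. To relate the size of the signature of a non-rectifiable curve to the geometry of the curve at small scales.

2. To use this relation to recover the natural length and the natural parametrisation of an SLE curve from its signature.

For rectifiable paths the first question is the length conjecture, which goes back to \cite{HL} and was formulated in \cite{CLN}. It says that $(n!\|S^{n}\|)^{1/n}$ converges to the length of the tree-reduced path, and it was recently proved by Medwed \cite{Medwed}. For a $p$-rough path, Lyons' factorial estimate suggests looking at $(\Gamma(1+n/p)\|S^{n}\|)^{p/n}$ instead. Boedihardjo and Geng \cite{BG} showed that for Brownian motion, with $p=2$, the upper limit of this sequence is a deterministic multiple of the elapsed time. Pure rough paths are treated in \cite{BGS,LG}. In these results $p$ is an integer. The main difficulty is always the lower bound, since the iterated integrals contain a great deal of cancellation.

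All curves below lie in $\R^{2}=\C$. We fix either the Hilbert-Schmidt or the projective tensor norm, and measure the signature by
\[
F_{\lambda}(\gamma;[s,t])=\log\sum_{n\geq0}\lambda^{n}\|S^{n}(\gamma)_{s,t}\|,\qquad\lambda>0.
\]
We omit the interval when it is the whole domain of $\gamma$, and the curve when it is clear from the context. Fix a real even Schwartz function $v$ on $\R^{2}$, with $\int v^{2}=1$, whose Fourier transform is supported in the unit disc. Put $k_{\lambda}(x)=\lambda^{2}v(\lambda x)^{2}$. Our first result is a lower bound for $F_{\lambda}$.

\begin{thm}\label{thm:winding}
There is an absolute constant $C$ with the following property. If $\gamma$ has finite $p$ variation, $1\leq p<2$, then for every bounded one-form $\omega$ and every $\lambda>0$,
\begin{equation}\label{eq:bernstein}
\Big|\int_{\gamma}k_{\lambda}*\omega\Big|\leq C\lambda^{-1}\|\omega\|_{\infty}\big(1+F_{4\lambda}(\gamma)\big).
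\end{equation}
In particular, if $\gamma$ is closed, its winding number $\eta(\gamma,\cdot)$ satisfies
\[
\big\|\nabla\big(k_{\lambda}*\eta(\gamma,\cdot)\big)\big\|_{L^{1}}\leq C\lambda^{-1}\big(1+F_{4\lambda}(\gamma)\big).
\]
\end{thm}

By Chen's identity, $F_{\lambda}$ is subadditive in the interval. To produce a length it must be nearly additive. This fails for a curve which retraces itself, and the following condition excludes retracing in a quantitative way. We write $\|\gamma\|_{p,J}$ for the $p$ variation seminorm on $J$, and $\ell B$ for the open disc $B$ dilated by $\ell$ about its centre.

\begin{defn}
Let $1<d<2$. A curve $\gamma:[0,1]\to\R^{2}$ which is constant on no interval is \textit{$d$-tame} if, for all $p>d$, $\delta>0$ and $\ell\in\mathbb{N}$, the following hold for every closed interval $J$ for which $r=\diam\gamma(J)$ is small enough.

(T1) $\|\gamma\|_{p,J}\leq r^{1-\delta}$.

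(T2) There is a smooth one-form $\omega$, supported in a disc $B$, such that $\ell B$ does not meet $\gamma([0,1]\setminus J)$, $\int_{\gamma}\omega=1$, and $\|\nabla^{j}\omega\|_{\infty}\leq r^{-1-j-\delta}$ for $0\leq j\leq\ell$.
\end{defn}

Arcs with $|\gamma_{t}-\gamma_{s}|\asymp|t-s|^{1/d}$, such as the von Koch curve, are $d$-tame. A tame curve need not be simple.

\begin{thm}\label{thm:tame}
Let $\gamma$ be $d$-tame.

1. For every $\delta>0$, all sufficiently large $\lambda$ and all $s<u<t$,
\[
0\leq F_{\lambda}([s,u])+F_{\lambda}([u,t])-F_{\lambda}([s,t])\leq\lambda^{\delta}\big(1+\lambda\diam\gamma[s,t]\big).
\]

2. If $\gamma[0,1]$ has Hausdorff dimension $d$, then $F_{\lambda}(\gamma)=\lambda^{d+o(1)}$ as $\lambda\to\infty$.
\end{thm}

Since $d>1$, the error in the first statement is of smaller order than $F_{\lambda}$ itself.

\section*{Natural length of SLE curves}

Let $0<\kappa<8$ and $d=1+\kappa/8$. The SLE$_{\kappa}$ curve has Hausdorff dimension $d$ \cite{Beffara} and finite $p$ variation for every $p>d$ \cite{Werness,FT}, so its signature is defined by Young integration. The role of arc length is played by the natural length, constructed in \cite{LS,LZ} and identified with the Minkowski content by Lawler and Rezaei \cite{LR}. For a curve $\gamma$ in a domain $D$, it is the measure $\Theta$ on the time interval which does not charge $\{t:\gamma_{t}\in\partial D\}$ and satisfies
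\[
\Theta(I)=\lim_{r\to0}r^{d-2}\operatorname{Area}\{z:\dist(z,\gamma(I))<r\}
\]
for every compact interval $I$ with $\gamma(I)\subset D$. Our main theorem is the length formula for SLE.

\begin{thm}\label{thm:main}
Let $0<\kappa<8$ and $d=1+\kappa/8$. There are constants $c_{\kappa}\in(0,\infty)$ and $\eps>0$, depending only on $\kappa$ and the tensor norm, with the following property. Let $\gamma$ be a chordal SLE$_{\kappa}$ curve between two distinct boundary points of a bounded Dini-smooth Jordan domain $D$. Then almost surely:

1. Uniformly over all intervals $I$, as $\lambda\to\infty$,
\begin{equation}\label{eq:mainF}
F_{\lambda}(\gamma;I)=c_{\kappa}\Theta(I)\lambda^{d}+O(\lambda^{d-\eps}).
\end{equation}

2. For all $s<t$ with $\gamma_{s}\neq\gamma_{t}$, as $n\to\infty$,
\begin{equation}\label{eq:mainS}
\Big(\Gamma\big(1+\tfrac{n}{d}\big)\,\|S^{n}(\gamma)_{s,t}\|\Big)^{d/n}=c_{\kappa}\Theta([s,t])+O(n^{-\eps}).
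\end{equation}
\end{thm}

The condition $\gamma_{s}\neq\gamma_{t}$ holds for the whole curve, and for every subarc if $\kappa\leq4$. In particular $1/d$, and hence $\kappa$, is recovered as the limit of $-\log\|S^{n}\|/(n\log n)$. The constant $c_{\kappa}$ is a Lyapunov exponent, see Proposition \ref{prop:lln}. We do not compute it, and we do not treat the space-filling range $\kappa\geq8$.

Theorem \ref{thm:main} implies that the $k$th variable in the $n$-fold iterated integral is concentrated near the point where a fraction $k/n$ of the natural length has been traced. This gives an inversion formula. Suppose that $\gamma$ starts at $0$ and is parametrised by $[0,1]$. Fix a coordinate $i\in\{1,2\}$, and for $w\in\R$ put
\[
T_{n,k}^{j}(w)=\int_{0<t_{1}<\cdots<t_{n}<1}(\gamma_{t_{k}}^{i}-w)^{j}\,\dd\gamma_{t_{1}}\otimes\cdots\otimes\dd\gamma_{t_{n}}.
\]
By the shuffle product formula, this is an explicit linear function of $S^{n},\ldots,S^{n+j}$.

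\begin{thm}\label{thm:inversion}
Let $\gamma$ be as in Theorem \ref{thm:main}, started at $0$ and parametrised on $[0,1]$ proportionally to its natural length. Let $m=\lceil n/\log n\rceil$ and let $w_{n,k}$ be a minimiser of
\[
Q_{n,k}(w)=\max_{m\leq j\leq2m}\big(\|T_{n,k}^{j}(w)\|/\|S^{n}(\gamma)_{0,1}\|\big)^{1/j}.
\]
Then almost surely $\max_{1\leq k\leq n}|w_{n,k}-\gamma_{k/n}^{i}|\to0$ as $n\to\infty$.
\end{thm}

Several of our tools have precedents. Theorem \ref{thm:winding} is a Bernstein inequality for unitary developments. Such developments appear in \cite{ChL}, and entire functions were used to study signatures in \cite{LSi}. Compactly supported one-forms were used to prove uniqueness of signature in \cite{LQ,BGLY}. Polynomial cut-offs of fixed degree are combined with the shuffle product in \cite{Medwed}. Our cut-offs have degree growing with $\lambda$, and are placed where a product of norms is maximal. Theorem \ref{thm:inversion} is in the spirit of the insertion method for rectifiable paths \cite{CL}.

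The article is arranged in the following way.

Section 2 collects the facts we need about the signature.

Section 3 contains the proof of Theorem \ref{thm:winding}.

Section 4 contains the proof of Theorem \ref{thm:tame} and a lemma on conformal maps.

Section 5 shows that SLE curves are tame.

Section 6 contains the proofs of Theorems \ref{thm:main} and \ref{thm:inversion}.

\section{Preliminaries}

\subsection{Basic notations}

Our tensor norms satisfy $\|a\otimes b\|=\|a\|\|b\|$ and are invariant under permutations of the factors. Applying a linear map or a linear functional $A$ to one factor multiplies the norm by at most $|A|$. For a tensor series $a=(a^{n})$ let $\|a\|_{\lambda}=\sum_{n}\lambda^{n}\|a^{n}\|$. This norm is submultiplicative.

The letters $C,c$ denote positive constants which may change from line to line. In pathwise statements they may depend on the curve and on fixed exponents, but not on the scale or the interval. Unless stated otherwise, $p<2$.

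\subsection{Signature}

The following properties follow from the standard theory, for which we refer to \cite{LCL}.

1. (Chen's identity) $S_{s,t}=S_{s,u}\otimes S_{u,t}$, and $\|S_{s,t}^{-1}\|_{\lambda}=\|S_{s,t}\|_{\lambda}$. Hence $F_{\lambda}\geq0$, and for adjacent intervals $I,J$,
\begin{equation}\label{eq:chen}
|F_{\lambda}(I\cup J)-F_{\lambda}(I)|\leq F_{\lambda}(J).
\end{equation}

2. (Invariance) $F_{\lambda}$ is unchanged by reparametrisation, reversal and translation, and $F_{\lambda}(z\gamma)=F_{|z|\lambda}(\gamma)$ for $z\in\C\setminus\{0\}$. It is increasing and convex in $\log\lambda$.

3. (Factorial decay) For a path $x$ on $J$,
\begin{equation}\label{eq:decay}
\|S^{n}(x)\|\leq\frac{(C_{p}\|x\|_{p,J})^{n}}{\Gamma(1+n/p)},\qquad F_{\lambda}(x;J)\leq C_{p}\big(1+\lambda^{p}\|x\|_{p,J}^{p}\big).
\end{equation}

4. (Young's estimate) Let $\sigma=\|x\|_{p,J}$, let $Y$ be a path in a Banach space and let $\theta$ be a one-form. Then
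\begin{equation}\label{eq:young}
\Big\|\int_{J}Y_{v}\,\theta(\dd x_{v})\Big\|\leq C_{p}\,\sigma\big(\|Y\|_{\infty}+\|Y\|_{p,J}\big)\big(\|\theta\|_{\infty}+\sigma\|\nabla\theta\|_{\infty}\big),
\end{equation}
where the norms of $\theta$ are taken over the convex hull of $x(J)$.

5. (Shuffle product) Let $x$ start at $0$. For multi-indices $\alpha_{1},\ldots,\alpha_{n}$ of total degree $k$,
\begin{equation}\label{eq:shuffle}
\Big\|\int_{t_{1}<\cdots<t_{n}}x_{t_{1}}^{\alpha_{1}}\cdots x_{t_{n}}^{\alpha_{n}}\,\dd x_{t_{1}}\otimes\cdots\otimes\dd x_{t_{n}}\Big\|\leq(n+k)^{k}\|S^{n+k}(x)\|.
\end{equation}
Indeed, write each of the $k$ scalar factors as an integral. There are at most $(n+k)^{k}$ ways to order the new variables among the old ones, and each ordering gives a contraction of $S^{n+k}$ with $k$ coordinate functionals. In the same way,
\begin{equation}\label{eq:step}
\|S^{1}\|\,\|S^{n}\|\leq(n+1)\|S^{n+1}\|.
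\end{equation}

\subsection{From the growth of $F_{\lambda}$ to single terms}

\begin{lem}\label{lem:tauber}
Suppose that $S^{1}\neq0$ and $F_{\lambda}=A\lambda^{d}+O(\lambda^{d-\eps})$, where $A>0$ and $0<\eps<1$. Put $b=\eps/(2d)$. Then
\[
\log\|S^{n}\|=\frac{n}{d}\log\frac{Ade}{n}+O(n^{1-b}\log n).
\]
Equivalently, $(\Gamma(1+n/d)\|S^{n}\|)^{d/n}=A+O(n^{-b}\log n)$.
\end{lem}

\begin{proof}
Write $\nu=Ad\lambda^{d}$. The upper bound follows from $\|S^{n}\|\leq\lambda^{-n}e^{F_{\lambda}}$ with $\nu=n$.

For the lower bound, consider the probability weights $\pi(k)=\lambda^{k}\|S^{k}\|e^{-F_{\lambda}}$. For $u=\pm\nu^{-b}$,
\[
\log\sum_{k}\pi(k)e^{uk}=F_{e^{u}\lambda}-F_{\lambda}=u\nu+O(\nu^{1-2b}).
\]
By Markov's inequality, half of the mass of $\pi$ lies within $C_{0}\nu^{1-b}$ of $\nu$, for a suitable $C_{0}$. So some $k$ in this range has $\pi(k)\geq1/\nu$. Given a large $n$, take $\nu=n-2C_{0}n^{1-b}$. Then $0\leq n-k=O(n^{1-b})$, and by (\ref{eq:step}),
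\[
\|S^{n}\|\geq(\|S^{1}\|/n)^{n-k}\|S^{k}\|\geq(\|S^{1}\|/n)^{n-k}\nu^{-1}\lambda^{-k}e^{F_{\lambda}}.
\]
Taking logarithms gives the lower bound. The last statement follows from Stirling's formula.
\end{proof}

\section{Proof of Theorem \ref{thm:winding}}

The idea is to write the line integral as a derivative of a unitary development.

\begin{proof}[Proof of Theorem \ref{thm:winding}]
We may assume that $\gamma_{0}=0$ and $\|\omega\|_{\infty}\leq1$. By piecewise linear approximation we may also assume that $\gamma$ has bounded variation.

Let $\mathcal{H}\subset L^{2}(\R^{2};\C)$ consist of the functions whose Fourier transform is supported in the disc of radius $\lambda$, and let $\Pi$ be the orthogonal projection onto $\mathcal{H}$. For $j=1,2$ define $A_{j}f=\partial_{j}f$ and $B_{j}f=i\lambda\Pi(\omega_{j}f)$. These are skew-adjoint operators on $\mathcal{H}$ of norm at most $\lambda$. For $z\in\C$, let $U(z)$ be the terminal value of the solution of
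\[
\dd U_{t}=U_{t}\sum_{j}(A_{j}+zB_{j})\,\dd\gamma_{t}^{j},\qquad U_{0}=1.
\]
The function $U$ is entire, and $U(z)$ is unitary for real $z$. Put $F=F_{4\lambda}(\gamma)$. Each of the $2^{n}$ coordinates of $S^{n}$ is bounded by $\|S^{n}\|$, so the Picard series gives $\|U(z)\|\leq e^{F}$ for $|z|\leq1$.

Thus the subharmonic function $\log\|U\|$ is at most $F$ on the unit disc and vanishes on $[-1,1]$. Comparison with harmonic measure in each half of the disc gives $\log\|U(z)\|\leq CF|z|$ for $|z|\leq1/2$. Cauchy's estimate on the circle of radius $1/(2+2F)$ now yields
\[
\|U'(0)\|\leq C(1+F).
\]

When $z=0$, $U_{t}$ is the translation $f\mapsto f(\cdot+\gamma_{t})$, and
\[
U'(0)U(0)^{-1}=\sum_{j}\int U_{t}B_{j}U_{t}^{-1}\,\dd\gamma_{t}^{j}.
\]
Test this against the unit vector $v_{\lambda}=\lambda v(\lambda\,\cdot)\in\mathcal{H}$. We obtain
\[
\langle U'(0)U(0)^{-1}v_{\lambda},v_{\lambda}\rangle=i\lambda\sum_{j}\iint\omega_{j}(x)v_{\lambda}(x-\gamma_{t})^{2}\,\dd x\,\dd\gamma_{t}^{j}=i\lambda\int_{\gamma}k_{\lambda}*\omega,
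\]
which proves (\ref{eq:bernstein}).

If $\gamma$ is closed, then $\eta(\gamma,\cdot)$ is integrable and $\int_{\gamma}\theta=\int_{\R^{2}}\eta(\gamma,\cdot)\,\dd\theta$. This is shown in \cite[Section 3.2]{BNQ} for polynomial $\theta$, and extends to smooth $\theta$ by approximation. Take $\theta=k_{\lambda}*\omega$ with $\omega$ compactly supported, integrate by parts, and take the supremum over $\|\omega\|_{\infty}\leq1$.
\end{proof}

\section{The signature of a tame curve}

\subsection{Proof of Theorem \ref{thm:tame}}

For tensor series $a,b$, let $a\boxtimes b$ be the array $(a^{j}\otimes b^{l})_{j,l\geq0}$. We give arrays the norm $\sum_{j,l}\|c^{j,l}\|$, so that $\|a\boxtimes b\|=\|a\|_{1}\|b\|_{1}$. Tensor series act on arrays by $a'(a\boxtimes b)b'=(a'\otimes a)\boxtimes(b\otimes b')$, and this action has norm at most $\|a'\|_{1}\|b'\|_{1}$.

\begin{proof}[Proof of Theorem \ref{thm:tame}, part 1]
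The first inequality is (\ref{eq:chen}). For the second, fix $p\in(d,2)$ and assume $\delta<1$. Consider the path $x=\lambda(\gamma-\gamma_{s})$ on $[s,t]$, and write $S$ for its signature. If $x$ has diameter at most $1$, the claim follows from (T1) and (\ref{eq:decay}). So suppose that its diameter $R$ exceeds $1$. Note that $R\leq C\lambda$. Put
\[
G=\max_{s\leq v\leq t}\|S_{s,v}\|_{1}\|S_{v,t}\|_{1}.
\]
We must show that $\log G\leq\log\|S_{s,t}\|_{1}+R\lambda^{\delta}$. For a one-form $\theta$ define
\[
\Psi(\theta)=\int_{s}^{t}S_{s,v}\boxtimes S_{v,t}\;\theta(\dd x_{v}).
\]
The contribution of a subinterval $J=[a,b]$ to $\Psi(\theta)$ is
\begin{equation}\label{eq:local}
S_{s,a}\Big(\int_{J}(1\boxtimes1+Y_{v})\,\theta(\dd x_{v})\Big)S_{b,t},\qquad Y_{v}=S_{a,v}\boxtimes S_{v,b}-1\boxtimes1.
\end{equation}
If $\sigma=\|x\|_{p,J}\leq1$, then Chen's identity and (\ref{eq:decay}) give $\|Y\|_{\infty}+\|Y\|_{p,J}\leq C\sigma$ and $\|S_{s,a}\|_{1}\|S_{b,t}\|_{1}\leq CG$.

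\textit{Step 1: a one-form which detects $G$.} Let $\beta=\delta/4$. Choose $J=[a,b]\subset[s,t]$ which contains a point where the maximum $G$ is attained and has $\diam x(J)=\lambda^{-\beta}$. By tameness, for large $\lambda$ we have $\sigma\leq\lambda^{-4\beta/5}$. There is also a one-form $\omega$, vanishing along $x$ outside $J$, with
\[
\int_{J}\omega(\dd x)=1,\qquad\|\nabla^{j}\omega\|_{\infty}\leq\lambda^{(j+6/5)\beta}\quad(0\leq j\leq\ell).
\]
Here $\ell$ is a fixed integer with $(\ell-4)\beta>3$. By (\ref{eq:young}),
\[
\Big\|\int_{J}Y\,\omega(\dd x)\Big\|\leq C\big(\sigma^{2}\|\omega\|_{\infty}+\sigma^{3}\|\nabla\omega\|_{\infty}\big)\leq C\lambda^{-\beta/5}.
\]
Moreover $G\leq(1+C\sigma)\|S_{s,a}\|_{1}\|S_{b,t}\|_{1}$, by the choice of $J$. So (\ref{eq:local}) gives $\|\Psi(\omega)\|\geq G/2$.

\textit{Step 2: polynomial approximation.} Let $k=\lceil R\lambda^{2\beta}\rceil$, so that $k\leq\lambda^{2}$. By Jackson's theorem on simultaneous approximation \cite{BBL}, there is a polynomial one-form $P$ of degree at most $k$ such that, on $[-R,R]^{2}$ and for $j=0,1$,
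\[
|\nabla^{j}(\omega-P)|\leq C_{\ell}(R/k)^{\ell-j}\|\nabla^{\ell}\omega\|_{\infty}\leq\lambda^{-3}.
\]
Cut $[s,t]$ into $O(\lambda^{2})$ intervals on which $\|x\|_{p}\leq1$. Applying (\ref{eq:young}) and (\ref{eq:local}) on each of them gives $\|\Psi(\omega-P)\|\leq CG/\lambda$. This is where the maximality of $G$ is used. Hence $\|\Psi(P)\|\geq G/4$.

\textit{Step 3: polynomial forms are controlled by the signature.} Let $|\alpha|\leq k$. The array $\Psi(x^{\alpha}\dd x^{i})$ has $n$ entries with $j+l+1=n$, and each is a contraction of an $n$-fold integral of the form (\ref{eq:shuffle}). Therefore
\[
\|\Psi(x^{\alpha}\dd x^{i})\|\leq\sum_{n}n^{k+1}\|S_{s,t}^{n}\|.
\]
By (\ref{eq:decay}), $\|S_{s,t}^{n}\|\leq e^{-n+C\lambda^{2}}$, so the terms with $n>\lambda^{3}$ add up to at most $1$. The whole sum is thus at most $2\lambda^{3(k+1)}\|S_{s,t}\|_{1}$. Since $|P|\leq\lambda$ on $[-1,1]^{2}$, the absolute values of the coefficients of $P$ add up to at most $C^{k}\lambda$. We conclude that
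\[
\log G\leq\log\|S_{s,t}\|_{1}+Ck\log\lambda\leq\log\|S_{s,t}\|_{1}+R\lambda^{\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}, part 2]
The upper bound follows from (\ref{eq:decay}). For the lower bound, fix a small $\delta>0$, and put $p=d+\delta$ and $\lambda=r^{-1-4\delta}$. By the assumption on the dimension, for small $r$ there are $N\geq r^{-d+\delta}$ consecutive intervals whose images have diameter $r$. Apply (T2) with $\ell=3$ to each of them. The resulting discs are disjoint: otherwise one of them would lie in the triple of another, although it meets its own arc. The sum $\omega$ of the $N$ forms therefore satisfies $\int_{\gamma}\omega=N$ and $\|\nabla^{j}\omega\|_{\infty}\leq r^{-1-j-\delta}$ for $j\leq2$.

The form $\theta=\omega-k_{\lambda}*\omega$ has $r\|\theta\|_{\infty}+r^{2}\|\nabla\theta\|_{\infty}\leq Cr^{3\delta}$. Cut $\gamma$ into $O(r^{-p})$ pieces on which $\|\gamma\|_{p}\leq r$. By (\ref{eq:young}), $|\int_{\gamma}\theta|\leq Cr^{-d+2\delta}\leq N/2$. Theorem \ref{thm:winding} now gives $N/2\leq C(1+F_{4\lambda}(\gamma))$. As $\delta$ is arbitrary, the result follows.
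\end{proof}

\begin{cor}\label{cor:local}
For every $a\in(0,d)$ there is $\eps=\eps(a,d)>0$ with the following property. If $\gamma$ is $d$-tame and $\lambda$ is large, then for every partition of any interval $I$ into at most $\lambda^{d-a}$ intervals $J$,
\[
0\leq\sum_{J}F_{\lambda}(J)-F_{\lambda}(I)\leq\lambda^{d-\eps}.
\]
\end{cor}

\begin{proof}
Put $N=\lambda^{d-a}$ and bisect the list of intervals repeatedly. At stage $j$ we split at most $2^{j}$ intervals. By H\"older's inequality, the diameters of their images add up to at most $2^{j(1-1/p)}\|\gamma\|_{p}$. By Theorem \ref{thm:tame} the total error is at most $C\lambda^{\delta}(N+\lambda N^{1-1/p})$. As $p\downarrow d$, the exponent of $\lambda$ in $\lambda N^{1-1/p}$ tends to $d-a(1-1/d)<d$.
\end{proof}

\subsection{Conformal maps}

When $\ell\geq3$, the disc in (T2) has radius at most $r$, because it meets $\gamma(J)$ while its triple misses an endpoint of this arc. It follows that tameness is preserved by maps which are univalent near the curve. It is also inherited by subarcs.

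We shall need to compare the signatures of $x$ and $\varphi\circ x$. The usual continuity estimate requires $\varphi$ to be exponentially close to the identity, in terms of the size of $x$. The next lemma shows that for $F$ polynomial closeness is enough.

\begin{lem}\label{lem:stable}
Let $p<2$ and let $R$ be large, depending only on $p$. Let $x$ start at $0$ and satisfy $\|x\|_{p}\leq R$. If $\varphi$ is univalent on $B(0,R^{7})$, with $\varphi(0)=0$ and $\varphi'(0)=1$, then $|F_{1}(\varphi\circ x)-F_{1}(x)|\leq1$.
\end{lem}

\begin{proof}
By Koebe's distortion theorem, the Jacobian matrix of $\varphi$ has an expansion $\sum_{\alpha}A_{\alpha}x^{\alpha}$ with $A_{0}=1$ and $|A_{\alpha}|\leq(CR^{-7})^{|\alpha|}$. Hence
\[
S^{n}(\varphi\circ x)=\sum_{\alpha_{1},\ldots,\alpha_{n}}(A_{\alpha_{1}}\otimes\cdots\otimes A_{\alpha_{n}})I_{\alpha_{1},\ldots,\alpha_{n}},
\]
where $I_{\alpha_{1},\ldots,\alpha_{n}}$ is the integral in (\ref{eq:shuffle}). At most $(2n)^{k}$ terms have total degree $k$, and the term with $k=0$ is $S^{n}(x)$.

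Let $N=R^{3}$. By (\ref{eq:shuffle}), the terms with $n\leq N$ and $1\leq k\leq N$ have total norm at most
\[
\sum_{k\geq1}(CN^{2}R^{-7})^{k}\|S(x)\|_{1}\leq CR^{-1}\|S(x)\|_{1}.
\]
Iterating Young's estimate gives the second bound $\|I_{\alpha_{1},\ldots,\alpha_{n}}\|\leq(CR)^{n+k}$. So the terms with $n\leq N<k$ contribute at most $N\sum_{k>N}(CNR^{-5})^{k}=o(1)$. By (\ref{eq:decay}), the levels $n>N$ of both signatures have total norm $o(1)$. Since $\|S(x)\|_{1}\geq1$, we get $\|S(\varphi\circ x)-S(x)\|_{1}\leq\frac{1}{2}\|S(x)\|_{1}$ for large $R$.
\end{proof}

\section{Tameness of Schramm-Loewner Evolution}

From now on $0<\kappa<8$ and $d=1+\kappa/8$. Let $W$ be $\sqrt{\kappa}$ times a standard Brownian motion, and let $g_{t}:H_{t}\to\HH$ solve
\[
\partial_{t}g_{t}(z)=\frac{2}{g_{t}(z)-W_{t}},\qquad g_{0}(z)=z.
\]
Put $\hat{f}_{t}(z)=g_{t}^{-1}(z+W_{t})$. The chordal SLE$_{\kappa}$ curve in $\HH$ is $\hg_{t}=\lim_{y\downarrow0}\hat{f}_{t}(iy)$ \cite{RS}. The curve in $D$ is $\gamma=\phi\circ\hg$, where $\phi:\HH\to D$ is conformal. Since $D$ is Dini-smooth, its Riemann map from the unit disc is bi-Lipschitz \cite[Theorem 3.5]{Pomm}. So $\phi$ is bi-Lipschitz on bounded sets. We use the following known facts.

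\begin{enumerate}
\item[(S1)] (\cite{Z08,MS3}) The reversal of a chordal SLE$_{\kappa}$ curve is a chordal SLE$_{\kappa}$ curve, up to reparametrisation.

\item[(S2)] (\cite[Theorem 1.1]{RZ}) Let $z_{0}=0,z_{1},\ldots,z_{n}\in\overline{\HH}$ and $l_{i}=\min_{j<i}|z_{i}-z_{j}|$. The probability that $\hg$ comes within distance $\rho$ of every $z_{i}$ is at most $C_{n}\prod_{i=1}^{n}\min(1,\rho/l_{i})^{2-d}$.

\item[(S3)] (\cite{KS}, Condition G3; it is verified for SLE in the proof of Theorem 1.10 there) There are $C,\Delta>0$ with the following property. Consider SLE$_{\kappa}$ in a simply connected domain $H$, between prime ends lying outside $\overline{B}(z,R)$. Suppose that $B(z,r)\not\subset H$, and that no crosscut of $H$ inside $\overline{B}(z,R)$ separates the two prime ends. Then the curve meets $\overline{B}(z,r)$ with probability at most $C(r/R)^{\Delta}$.

\item[(S4)] (\cite[Section 3]{KS}) There are $\Delta_{n}\to\infty$ such that $\hg$ makes $n$ crossings of any given annulus with radii $r<R$ with probability at most $C_{n}(r/R)^{\Delta_{n}}$.

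\item[(S5)] (\cite{RS,JL}) Put $\upsilon(t,y)=y|\hat{f}_{t}'(iy)|$. There is $\beta>0$ such that almost surely, for each $t_{0}$, we have $\upsilon(t,y)\leq Cy^{\beta}$ for $t\leq t_{0}$ and $y\leq1$.
\end{enumerate}

The first lemma is a counting argument of the kind used in \cite{AB,Werness}.

\begin{lem}\label{lem:count}
Almost surely, for each $\delta>0$ there is $C$ such that the following holds for $0<\rho\leq r\leq1$. Any family of subarcs of $\gamma$ with non-overlapping time intervals, each of diameter at least $\rho$ and each meeting a given disc of radius $r$, has at most $C\rho^{-\delta}(r/\rho)^{d}$ members. In particular, $\gamma$ satisfies (T1).
\end{lem}

\begin{proof}
By (S1) it suffices to treat $\hg$ in a bounded region. We may take $\rho$ and $r$ dyadic. Put $\rho'=\rho^{1+\delta}$, and call the discs of radius $\rho'$ centred on $\rho'\mathbb{Z}^{2}\cap\overline{\HH}$ small discs.

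An arc of diameter at least $\rho$ which meets a small disc crosses a concentric annulus with radii $\rho'$ and $\rho/4$. By (S4) and the Borel-Cantelli lemma, each small disc therefore meets a bounded number of the arcs.

Let $Z$ be the number of small discs which meet $\hg$ and lie in a fixed disc of radius $5r$. Summing (S2) over $z_{n},\ldots,z_{1}$ in turn gives $\E Z^{n}\leq C_{n}(r/\rho')^{dn}$ for all $n$. Take the centre of the fixed disc in $r\mathbb{Z}^{2}$, so that the number of choices is polynomial in $1/\rho$. By the Borel-Cantelli lemma, $Z\leq C\rho^{-\delta}(r/\rho')^{d}$ for all these choices. Since $\delta$ is arbitrary, the first claim follows.

Let $\diam\gamma(J)=r$ and $0<\delta<p-d$. Any partition of $J$ has at most $C\rho^{-\delta}(r/\rho)^{d}$ increments of size in $(\rho,2\rho]$. Summing over $\rho=2^{-j}r$ gives $\|\gamma\|_{p,J}^{p}\leq Cr^{p-\delta}$.
\end{proof}

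For (T2) we need a place where the curve passes without cancelling itself, and to which it never returns. The probability of failure must be smaller than any power, so that all intervals can be treated at once. The ordering of hitting times below follows the method of \cite{RZ}.

\begin{lem}\label{lem:form}
Fix $\ell,q\in\mathbb{N}$. With probability $1-O(\zeta^{q})$ as $\zeta\to0$, there are a point $w$ with $|w|\leq1/\zeta$ and $\operatorname{Im}w\geq\zeta^{2}$, and a smooth one-form $\omega$ supported in $B(w,\zeta^{3})$, such that $\hg[1,\infty)$ misses $B(w,\ell\zeta^{3})$ and
\[
\int_{0}^{1}\omega(\dd\hg)=1,\qquad\|\nabla^{j}\omega\|_{\infty}\leq C\zeta^{-7-3j}\quad(0\leq j\leq\ell).
\]
\end{lem}

\begin{proof}
Let $\tau$ be the first time at which $\operatorname{Im}\hg=\zeta$. Outside an event of probability $O(\zeta^{q})$, we have $|W|\leq\zeta^{-1/2}$ on $[0,1]$, and hence $|\operatorname{Re}\hg|\leq\zeta^{-1/2}$ there. A hull of width $2\zeta^{-1/2}$ and height $\zeta$ has half-plane capacity $O(\zeta^{1/2})$. So we then have $\tau<1$.

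\textit{Step 1: many candidates.} Fix $k\in\mathbb{N}$. For $1\leq i\leq k$, let $\chi_{i}(y)$ be a smooth step which rises from $0$ to $1$ on the interval of length $\zeta^{3}$ centred at $y_{i}=i\zeta/(k+1)$. The exact form $\dd\chi_{i}(\operatorname{Im}z)$ has integral $1$ along $\hg|_{[0,\tau]}$. Split it by a fixed partition of unity in $\operatorname{Re}z$ whose supports have length $\zeta^{3}$. At most $\zeta^{-4}$ pieces meet $\hg[0,\tau]$, so one of them has integral at least $\zeta^{4}$. Dividing it by its integral gives a form $\omega_{i}$ with the required bounds. It is supported in a disc $B(w_{i},\zeta^{3})$ which meets $\hg[0,\tau]$, where $\operatorname{Im}w_{i}=y_{i}$. The points $w_{i}$ are determined by $\hg|_{[0,\tau]}$ and lie in a deterministic set of size $O(\zeta^{-4})$. It remains to show that $\hg[\tau,\infty)$ is unlikely to meet all the discs $B(w_{i},\ell\zeta^{3})$.

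\textit{Step 2: one approach.} For small $\zeta$, the discs $B_{i}=B(w_{i},\zeta^{3/2})$ are disjoint and lie below height $\zeta$. By (S4) we can choose $n$, depending on $q$ but not on $k$, so that with probability $1-O(\zeta^{q})$ none of the annuli $B_{i}\setminus\overline{B}(w_{i},\zeta^{2})$ is crossed $n$ times. For $0\leq j\leq n$ put $r_{j}=\zeta^{2+j/(2n)}$. Let $\sigma_{i,j}$ be the first time after $\tau$ at which $\hg$ meets $\overline{B}(w_{i},r_{j})$.

Write $\sigma=\sigma_{i,j}$, and suppose it is finite. A crosscut of $H_{\sigma}$ inside $\overline{B}(w_{i},r_{j}/2)$ is at positive distance from $\hg[\tau,\sigma]$, so it is also a crosscut of $H_{\tau}$. It does not separate $\hg_{\tau}$ from $\infty$, because these are joined by a vertical ray. The curve has not touched it during $[\tau,\sigma]$, so it does not separate $\hg_{\sigma}$ from $\infty$ in $H_{\sigma}$ either. The strong Markov property and (S3) give, for $j<n$,
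\begin{equation}\label{eq:approach}
\PP\big(\sigma_{i,j+1}<\infty\,\big|\,\mathcal{F}_{\sigma_{i,j}}\big)\leq C\zeta^{\Delta/(2n)}.
\end{equation}

\textit{Step 3: $k$ approaches.} Suppose that all $\sigma_{i,n}$ are finite, and that none of the annuli is crossed $n$ times. Then for each $i$ there is $j(i)<n$ such that the curve stays in $B_{i}$ during $[\sigma_{i,j(i)},\sigma_{i,j(i)+1}]$. These $k$ time intervals are disjoint. For each choice of the indices $j(i)$ and of the order of the intervals, we can apply (\ref{eq:approach}) $k$ times in succession. The total probability is at most $k!\,n^{k}(C\zeta^{\Delta/(2n)})^{k}$, which is $O(\zeta^{q})$ if $k\geq2nq/\Delta$. Since $r_{n}>\ell\zeta^{3}$, this proves the lemma.
\end{proof}

\begin{prop}\label{prop:tame}
Almost surely, $\gamma$ is $d$-tame.
\end{prop}

\begin{proof}
It remains to prove (T2). By (S1), it suffices to consider intervals $J\subset[0,t_{0}]$ in capacity time. Let $r=\diam\hg(J)$, which is comparable to $\diam\gamma(J)$. After shrinking $J$, we may assume that $J=[s,t]$ and $|\hg_{t}-\hg_{s}|=r$. Put $y_{0}=\sqrt{t-s}$, which tends to $0$ uniformly as $r\to0$.

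If $|u-u'|\leq y^{2}$ and $\operatorname{Im}z=y$, the Loewner equation for $f_{u}=g_{u}^{-1}$ gives $|f_{u'}'(z)|\asymp|f_{u}'(z)|$ and $|f_{u'}(z)-f_{u}(z)|\leq Cy|f_{u}'(z)|$, see \cite{JL}. Combining this with Koebe's theorem and the modulus of continuity of $W$, we get for $y\leq1/2$
\begin{equation}\label{eq:distort}
\upsilon(u',y)+|\hat{f}_{u'}(iy)-\hat{f}_{u}(iy)|\leq C\big(\log\tfrac{1}{y}\big)^{C}\upsilon(u,y).
\end{equation}
Consequently
\[
r\leq\int_{0}^{y_{0}}\big(\upsilon(s,y)+\upsilon(t,y)\big)\frac{\dd y}{y}+C\big(\log\tfrac{1}{y_{0}}\big)^{C}\upsilon(s,y_{0}).
\]
By (S5) this forces $y_{0}\geq r^{3/\beta}$, and the range $y\leq r^{3/\beta}$ contributes only $O(r^{3})$. So there is $y\in[r^{3/\beta},y_{0}]$ with $\max(\upsilon(s,y),\upsilon(t,y))\geq r^{1+o(1)}$. Take a dyadic $y_{1}\in(y/4,y/2]$. By (\ref{eq:distort}) and Koebe's theorem, there is $u\in y_{1}^{2}\mathbb{Z}$ with
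\[
[u,u+y_{1}^{2}]\subset J,\qquad\upsilon(u,y_{1})\geq r^{1+o(1)}.
\]

Fix a small $\delta_{1}>0$ and take a dyadic $\zeta\asymp r^{\delta_{1}}$. The number of possible pairs $(u,y_{1})$ is polynomial in $1/\zeta$. For each fixed pair, the curve $\gamma(u+y_{1}^{2}\,\cdot)$ is the image of an SLE$_{\kappa}$ curve in $\HH$ under
\[
\Phi(z)=\phi\big(\hat{f}_{u}(y_{1}z)\big).
\]
By the Borel-Cantelli lemma, almost surely, for all small dyadic $\zeta$ the conclusion of Lemma \ref{lem:form} holds for all of these SLE curves, with $4\ell$ in place of $\ell$.

Let $w$ and $\omega$ belong to the pair chosen above. By Koebe's theorem $|\Phi'(w)|\geq\zeta^{C}|\Phi'(i)|\geq\zeta^{C}r^{1+o(1)}$. The map $\Phi$ is univalent on $B(w,\zeta^{2})$. Hence the form $\Phi_{*}\omega$ is supported in the disc $B=B(\Phi(w),2\zeta^{3}|\Phi'(w)|)$, and $\ell B\subset\Phi(B(w,4\ell\zeta^{3}))$. The last set misses $\gamma[0,u]$, because it lies in $\Phi(\HH)$. It also misses the curve after time $u+y_{1}^{2}$. Finally, $\int_{\gamma}\Phi_{*}\omega=1$, and for $j\leq\ell$,
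\[
\|\nabla^{j}\Phi_{*}\omega\|_{\infty}\leq\zeta^{-C_{\ell}}|\Phi'(w)|^{-1-j}\leq r^{-1-j-C_{\ell}'\delta_{1}}.
\]
As $\delta_{1}$ is arbitrary, (T2) follows.
\end{proof}

\section{Signature and natural length}

\subsection{The stationary curve}

Let $(\xi_{t})_{t\in\R}$ be the two-sided whole-plane SLE$_{\kappa}$ curve from $\infty$ to $\infty$ through $\xi_{0}=0$, parametrised by Minkowski content. The following facts are due to Zhan \cite{Z21,Z19}, building on \cite{LR,MS4}. They are collected in \cite[Sections 1--3]{Z19}.

\begin{enumerate}
\item[(Z1)] $\xi$ has stationary increments and is self-similar with index $1/d$. For $p>d$, its $1/p$-H\"older norm on $[0,1]$ has all moments. The expected time it spends in $B(0,L)$ is $CL^{d}$.

\item[(Z2)] Given $\xi|_{(-\infty,0]}$, the curve $\xi|_{[0,\infty)}$ is a chordal SLE$_{\kappa}$ curve from $0$ to $\infty$ in a component $D^{-}$ of $\C\setminus\xi(-\infty,0]$.

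\item[(Z3)] $(\xi_{-t})_{t\geq0}$ is a whole-plane SLE$_{\kappa}(2)$ curve. Parametrise it by logarithmic capacity $u$, and let $g_{u}(z)\sim e^{-u}z$ map the exterior of its hull onto $\{|z|>1\}$. After any given time, this Loewner chain is driven by $e^{iV}$, where
\[
\dd V=\sqrt{\kappa}\,\dd B+\cot(Z/2)\,\dd u,\qquad\dd Z=\sqrt{\kappa}\,\dd B+2\cot(Z/2)\,\dd u.
\]
Here $Z$ stays in $(0,2\pi)$, and $B$ is a Brownian motion independent of the past.

\item[(Z4)] A conformal map $\varphi$ multiplies natural length by the density $|\varphi'|^{d}$. For chordal SLE$_{\kappa}$ in $D$, the expected natural length in $U\subset D$ is the integral over $U$ of the SLE Green's function. It is therefore at most $C\int_{U}\dist(z,\partial D)^{d-2}\,\dd z$.
\end{enumerate}

For $K>0$ define
\[
f(K)=\E F_{1}(\xi;[0,K]),\qquad X_{t}=K^{-1}\big(F_{1}(\xi;[t,t+K])-f(K)\big).
\]
By (\ref{eq:chen}), (\ref{eq:decay}) and (Z1), $f$ is subadditive and $|f(K')-f(K)|\leq C(1+|K'-K|)$. The process $X$ is stationary and centred, and each of its moments is bounded uniformly in $K\geq1$.

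\begin{lem}\label{lem:mixing}
There is $M\geq40$ such that, for $K\geq1$ and $T\geq K^{M}$,
\[
\E\Big|\frac{1}{T}\int_{0}^{T}X_{t}\,\dd t\Big|\leq CK^{-1/4}.
\]
\end{lem}

\begin{proof}
We may assume that $K$ is large and, after cutting into blocks, that $T\leq2K^{M}$. By stationarity and the invariance of $F$ under reversal, we may replace $\xi_{t}$ by $\xi_{-t}$, so that (Z3) applies to $\xi|_{[0,\infty)}$. Since
\[
\E\Big(\int_{0}^{T}X_{t}\,\dd t\Big)^{2}=2\int_{0}^{T}\E\Big[X_{0}\int_{0}^{v}X_{t}\,\dd t\Big]\dd v,
\]
it suffices to show that
\begin{equation}\label{eq:cov}
\Big|\E\Big[X_{0}\int_{0}^{v}X_{t}\,\dd t\Big]\Big|\leq CTK^{-1/2}\qquad(0\leq v\leq T).
\end{equation}
By H\"older's inequality, events of probability $O(K^{-2})$ can be ignored here.

\textit{Step 1: coupling.} Run an independent copy $\tilde{\xi}$ up to capacity time $u_{0}=\log K$. After that, drive it by the increments of $-B$ until $\tilde{Z}$ meets $Z$, and by those of $B$ from then on. Then $\tilde{\xi}$ has the law of $\xi$, and is independent of the part of $\xi$ before capacity time $u_{0}$. This part reaches distance $K$ from $0$. By (Z1), it contains $\xi|_{[0,K]}$ with probability $1-O(K^{-2})$. Hence (\ref{eq:cov}) holds with $\int_{0}^{v}\tilde{X}_{t}\,\dd t$ in place of $\int_{0}^{v}X_{t}\,\dd t$. It remains to compare these two integrals.

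Before the meeting, $|Z-\tilde{Z}|$ is less than $2\pi$, has non-positive drift and has diffusion coefficient $2\sqrt{\kappa}$. So the meeting time has an exponential tail. With probability $1-O(K^{-2})$, it comes before $u_{1}=M_{1}\log K$, where $M_{1}$ depends only on $\kappa$. In this case $\tilde{V}-V$ equals a constant $\vartheta$ after $u_{1}$. After capacity time $u_{1}$, the curve $\tilde{\xi}$ is then the image of $\xi$ under
\[
\varphi=\tilde{g}_{u_{1}}^{-1}\circ(e^{i\vartheta}g_{u_{1}}).
\]
Both hulls at time $u_{1}$ lie in $\overline{B}(0,4K^{M_{1}})$, and $|\varphi(z)-e^{i\vartheta}z|\leq CK^{M_{1}}$. Put $L=K^{M_{1}+8}$. By Cauchy's estimate, $|\varphi'(z)|=1+O(K^{-8})$ for $|z|\geq L/2$.

\textit{Step 2: the two clocks.} Fix $p\in(d,2)$ and choose $M\geq40$ with $L^{d}\leq K^{M-3}$. By (Z1), with probability $1-O(K^{-2})$ both curves have the following properties. They spend time at most $T/K$ in $B(0,2L)$. Their $p$ variation seminorm is at most $K/2$ on every subinterval of $[0,3T]$ of length $K$, and at most $1$ on every subinterval of length $1/K$.

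Let $\chi(t)$ be the time at which $\tilde{\xi}$ has the same capacity as $\xi[0,t]$, and put $E=\{t:|\xi_{t}|>L\}$. By (Z4), $\chi'(t)=1+O(K^{-8})$ whenever $|\xi_{t}|>L/2$. For $t\notin E$, both $\xi_{t}$ and $\tilde{\xi}_{\chi(t)}$ lie in $B(0,2L)$. Hence $|\chi(t)-t|\leq CT/K$ for $t\leq T$. Moreover, both $E\cap[0,v]$ and its image under $\chi$ differ from $[0,v]$ by sets of measure $O(T/K)$.

\textit{Step 3: comparison.} Let $t\in E\cap[0,T]$, $J=[t,t+K]$ and $\mu=|\varphi'(\xi_{t})|$. Apply Lemma \ref{lem:stable}, with $R=K$, to the path $\varphi'(\xi_{t})(\xi-\xi_{t})$ on $J$. It gives
\[
|F_{1}(\tilde{\xi};\chi(J))-F_{\mu}(\xi;J)|\leq1.
\]
By convexity in $\log\mu$ and (\ref{eq:decay}), $|F_{\mu}(\xi;J)-F_{1}(\xi;J)|\leq CK^{-8}F_{e}(\xi;J)\leq1$. The length of $\chi(J)$ differs from $K$ by less than $1/K$. Using (\ref{eq:chen}), we obtain $|X_{t}-\tilde{X}_{\chi(t)}|\leq C/K$. A change of variables and the Cauchy-Schwarz inequality now give
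\[
\Big|\int_{0}^{v}(X_{t}-\tilde{X}_{t})\,\dd t\Big|\leq\frac{CT}{K}+C\Big(\frac{T}{K}\int_{0}^{2T}(X_{t}^{2}+\tilde{X}_{t}^{2})\,\dd t\Big)^{1/2}.
\]
The right hand side has $L^{2}$ norm $O(TK^{-1/2})$, which proves (\ref{eq:cov}).
\end{proof}

Put $a=1/(6M)$. Call a pair $(\mu,h)$ \textit{admissible} if $h$ is a negative power of $2$ and
\[
h^{-a}\leq\mu^{d}h\leq h^{-3a}.
\]
Fix $p>d$ close enough to $d$. By (Z1), almost surely, for each $T_{0}$ and all admissible pairs with $h$ small,
\begin{equation}\label{eq:micro}
\mu\|\xi\|_{p,J}\leq C\mu h^{1/p}\leq h^{-3a}\qquad\text{if }J\subset[0,T_{0}+1]\text{ and }|J|\leq h.
\end{equation}
The grid $u+h\mathbb{Z}$ cuts an interval $I$ into pieces $J$. For a path $x$, let $\Sigma_{\mu,h}(x;I)$ be the average of $\sum_{J}F_{\mu}(x;J)$ over $u\in[0,h]$.

\begin{prop}\label{prop:lln}
Let $c_{\kappa}=\lim_{K\to\infty}f(K)/K$, which exists and is finite by subadditivity. There is $\eps\in(0,a)$ such that almost surely, for each $T_{0}$,
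\[
\Sigma_{\mu,h}(\xi;I)=\mu^{d}\big(c_{\kappa}|I|+O(h^{\eps})\big),
\]
uniformly over intervals $I\subset[0,T_{0}]$ and admissible pairs $(\mu,h)$.
\end{prop}

\begin{proof}
Write $K=\mu^{d}h$ and $\eps_{0}=a/20$. If $|I|=h^{\eps_{0}}$, then $\mu^{d}|I|\geq h^{-1/2}\geq K^{M}$. By scaling and Lemma \ref{lem:mixing},
\[
\E\Big|\frac{1}{K|I|}\int_{I}F_{\mu}(\xi;[t,t+h])\,\dd t-\frac{f(K)}{K}\Big|\leq Ch^{a/4}.
\]
Let $I$ run over a grid of mesh $h^{\eps_{0}}$ covering $[0,T_{0}]$. Let $K$ run over a net of $[h^{-a},h^{-3a}]$ with ratios at most $1+h^{\eps_{0}}$. This gives $O(h^{-2\eps_{0}}\log(1/h))$ cases. By Markov's inequality and the Borel-Cantelli lemma, the deviation is at most $h^{\eps_{0}}$ in all of them once $h$ is small. Since $F_{\mu}$ is non-negative and increasing in $\mu$, we can interpolate to all $I$ and all admissible $\mu$. By (\ref{eq:decay}) and (\ref{eq:micro}), $\Sigma_{\mu,h}(\xi;I)$ differs from $h^{-1}\int_{I}F_{\mu}(\xi;[t,t+h])\,\dd t$ by $O(h^{-6a})$. Thus, uniformly,
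\begin{equation}\label{eq:lln}
\Sigma_{\mu,h}(\xi;I)=\mu^{d}\big(|I|f(K)/K+O(h^{\eps_{0}})\big).
\end{equation}

It remains to show that $f(K)/K$ converges at a polynomial rate. By (Z2), Proposition \ref{prop:tame} and the conformal invariance of tameness, $\xi$ is almost surely $d$-tame on some non-trivial compact interval $I_{0}\subset(0,\infty)$. Fix one sample for which this and (\ref{eq:lln}) hold. Given a large $K$, choose a dyadic $h$ with $K\asymp h^{-2a}$, and define $\mu$ by $\mu^{d}h=K$. Both $(\mu,h)$ and $(\mu,2h)$ are admissible, and the corresponding partitions of $I_{0}$ have at most $\mu^{d-a/2}$ pieces. By Corollary \ref{cor:local}, both $\Sigma_{\mu,h}(\xi;I_{0})$ and $\Sigma_{\mu,2h}(\xi;I_{0})$ are within $\mu^{d-\eps_{1}}$ of $F_{\mu}(\xi;I_{0})$. Comparing with (\ref{eq:lln}) gives
\[
\frac{f(K)}{K}-\frac{f(2K)}{2K}=O(K^{-\eps_{2}}).
\]
Here $\eps_{1},\eps_{2}>0$ depend only on $\kappa$. Summing over $K,2K,4K,\ldots$ shows that $f(K)/K=c_{\kappa}+O(K^{-\eps_{2}})$.
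\end{proof}

\subsection{Natural length from the signature}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (Z2) we may realise $\gamma$ as $\varphi\circ\xi|_{[0,\infty)}$, where $\varphi:D^{-}\to D$ is conformal. By (Z4), $\dd\Theta=|\varphi'(\xi_{t})|^{d}\,\dd t$ on $\{t:\gamma_{t}\in D\}$, and $\Theta$ is finite. Applying Koebe's theorems to $\varphi^{-1}$, we see that if $\dist(\gamma_{t},\partial D)\geq\varrho$, then
\begin{equation}\label{eq:koebe}
c\varrho^{3}\leq|\varphi'(\xi_{t})|\leq C\varrho^{-1},\qquad B(\xi_{t},c\varrho^{2})\subset D^{-}.
\end{equation}

We first prove (\ref{eq:mainF}) uniformly over $I\subset[0,T_{0}]$. Put $\varrho=\lambda^{-b}$, where $b>0$ is small and depends only on $\kappa$. Consider the components of $\{t\in I:\dist(\gamma_{t},\partial D)>\varrho\}$ on which this distance exceeds $2\varrho$ somewhere. We call their closures the bulk intervals. During the rest of $I$ the curve lies in the strip $U=\{z\in\overline{D}:\dist(z,\partial D)\leq2\varrho\}$.

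\textit{Step 1: the boundary.} Cut each of the remaining intervals into pieces on which $\gamma$ has diameter $\varrho$, with at most one smaller piece left over. The strip $U$ is covered by $O(1/\varrho)$ discs of radius $\varrho$. On any bulk interval other than $I$ itself, the curve meets $U$ and has diameter at least $\varrho$. By Lemma \ref{lem:count}, the total number of bulk intervals and boundary pieces is therefore $O(\varrho^{-1-\delta})$, for any $\delta>0$. By (T1) and (\ref{eq:decay}), each boundary piece has $F_{\lambda}\leq C\lambda^{d+\delta}\varrho^{d}$. If $\delta$ is small, the sum of $F_{\lambda}$ over these pieces is thus $O(\lambda^{d}\varrho^{(d-1)/2})$.

By (Z4), the natural length in $U$ has expectation $O(\varrho^{d-1})$. By the Borel-Cantelli lemma along dyadic values of $\varrho$, it is almost surely $O(\varrho^{(d-1)/2})$.

\textit{Step 2: the bulk.} Cut the bulk intervals into $O(\varrho^{-6})$ intervals $L$ of length at most $\varrho^{6}$. Then $\diam\xi(L)=O(\varrho^{3})$, by (Z1). Let $\mu_{-}$ and $\mu_{+}$ be the minimum and maximum of $\lambda|\varphi'(\xi_{t})|$ on $L$. By (\ref{eq:koebe}) and Koebe's theorem, $\mu_{+}/\mu_{-}=1+O(\varrho)$.

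Choose a dyadic $h$ with $\lambda^{d}h\asymp h^{-2a}$. Then $\lambda^{-2}\leq h\leq\lambda^{-1/2}$. If $b$ is small, (\ref{eq:koebe}) shows that the pairs $(\mu_{\pm},h)$ are admissible. Let $J\subset L$ have length at most $h$ and left endpoint $t$. By (\ref{eq:micro}), the path $x=\lambda\varphi'(\xi_{t})(\xi-\xi_{t})$ on $J$ has $\|x\|_{p}\leq R:=h^{-3a}$. The path $\lambda(\gamma-\gamma_{t})$ is the image of $x$ under a normalised univalent map, defined on a disc of radius at least $c\lambda\varrho^{5}\geq\lambda^{1/5}\geq R^{7}$. By Lemma \ref{lem:stable},
\[
F_{\mu_{-}}(\xi;J)-1\leq F_{\lambda}(\gamma;J)\leq F_{\mu_{+}}(\xi;J)+1.
\]
Sum over the pieces of $L$, average over the grids and apply Proposition \ref{prop:lln}. Since $1/h\asymp\lambda^{d}h^{2a}$, this gives
\[
\Sigma_{\lambda,h}(\gamma;L)=c_{\kappa}\lambda^{d}\Theta(L)\big(1+O(\varrho)\big)+O(\lambda^{d}\varrho^{-2}h^{\eps}).
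\]

\textit{Step 3: adding up.} For each position of the grid, we have cut $I$ into $O(h^{-1}+\varrho^{-6})$ pieces, and this is at most $\lambda^{d-a/2}$. By Proposition \ref{prop:tame} and Corollary \ref{cor:local}, the sum of $F_{\lambda}$ over these pieces is within $\lambda^{d-\eps_{1}}$ of $F_{\lambda}(\gamma;I)$. Hence
\[
\lambda^{-d}F_{\lambda}(\gamma;I)=c_{\kappa}\Theta(I)+O\big(\lambda^{-\eps_{1}}+\varrho^{(d-1)/2}+\varrho^{-8}h^{\eps}\big).
\]
For small $b$, the error is bounded by a negative power of $\lambda$.

This proves (\ref{eq:mainF}), with a smaller $\eps$, uniformly on every proper initial segment of $\gamma$. By (S1) the same holds on every proper final segment. A general interval can be split at a fixed interior time, at a cost of $O(\lambda^{1+\delta})$ by Theorem \ref{thm:tame}. So (\ref{eq:mainF}) holds uniformly over all intervals.

\textit{Step 4: positivity.} The curve has Hausdorff dimension $d$ \cite{Beffara}, so $F_{\lambda}(\gamma)=\lambda^{d+o(1)}$ by Theorem \ref{thm:tame}. If $c_{\kappa}$ were zero, (\ref{eq:mainF}) would give $F_{\lambda}(\gamma)=O(\lambda^{d-\eps})$. Therefore $c_{\kappa}>0$.

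Finally, $\Theta([s,t])>0$ whenever $s<t$, because the curve does not stay in $\partial D$ on any interval. So (\ref{eq:mainS}) follows from Lemma \ref{lem:tauber}, after decreasing $\eps$ once more.
\end{proof}

\subsection{Natural parametrisation from the signature}

\begin{proof}[Proof of Theorem \ref{thm:inversion}]
By Theorem \ref{thm:main}, there is $A>0$ such that $F_{\lambda}([s,t])=A(t-s)\lambda^{d}+O(\lambda^{d-\eps})$ uniformly in $s$ and $t$. Define $\lambda$ by $Ad\lambda^{d}=n$. By Lemma \ref{lem:tauber}, $\|S_{0,1}^{n}\|=\lambda^{-n}e^{n/d+o(m)}$. Put $\theta=k/n$ and $x_{*}=\gamma_{\theta}^{i}$. All estimates below are uniform in $k$. For a polynomial $P$ in one variable, let
\[
T(P)=\int_{0}^{1}P(\gamma_{t}^{i})\,S_{0,t}^{k-1}\otimes\dd\gamma_{t}\otimes S_{t,1}^{n-k}.
\]
Then $T(1)=S_{0,1}^{n}$ and $T((x-w)^{j})=T_{n,k}^{j}(w)$.

Cut $[0,1]$ into $O(n^{2})$ intervals $J$ with $|J|\leq1/n$ and $\|\gamma\|_{p,J}\leq1/n$. Let $s$ be the left endpoint of $J$, and let $P_{J}$ be the supremum of $|P|+|P'|$ on $\gamma^{i}(J)$. For $|u|\leq1$ put $\lambda_{1}=\lambda e^{u(1-\theta)}$ and $\lambda_{2}=\lambda e^{-u\theta}$, so that $\lambda_{1}^{k}\lambda_{2}^{n-k}=\lambda^{n}$. Apply (\ref{eq:young}) to $S_{0,t}\boxtimes S_{t,1}$, with the entry $(j,l)$ weighted by $\lambda_{1}^{j}\lambda_{2}^{l}$. The contribution of $J$ to $T(P)$ has norm at most
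\begin{align*}
&CP_{J}\lambda^{1-n}\exp\big(F_{\lambda_{1}}([0,s])+F_{\lambda_{2}}([s,1])\big)\\
&\qquad\leq P_{J}\|S_{0,1}^{n}\|\exp\big(nu(s-\theta)+Cnu^{2}+o(m)\big).
\end{align*}
Choosing $u$ to be a small multiple of $\theta-s$, we obtain
\begin{equation}\label{eq:conc}
\|T(P)\|\leq\|S_{0,1}^{n}\|\,e^{o(m)}\max_{J}P_{J}\,e^{-cn(s-\theta)^{2}}.
\end{equation}

Fix $\zeta>0$, and choose $\zeta'>0$ such that $|\gamma_{t}-\gamma_{t'}|\leq\zeta$ whenever $|t-t'|\leq2\zeta'$. Take $P=(x-x_{*})^{j}$ with $m\leq j\leq2m$. In the maximum in (\ref{eq:conc}), the intervals with $|s-\theta|\leq\zeta'$ give at most $\zeta^{j}e^{o(m)}$. The others give at most $C^{m}e^{-cn\zeta'^{2}}$, which is smaller because $m=o(n)$. Hence for large $n$,
\[
Q_{n,k}(w_{n,k})\leq Q_{n,k}(x_{*})\leq2\zeta.
\]

Suppose that $w=w_{n,k}$ differs from $x_{*}$. Expanding $(y+(1-y))^{2m-1}$ gives an identity
\[
1=\sum_{j=m}^{2m-1}b_{j}\big(y^{j}+(1-y)^{j}\big),\qquad\sum_{j}|b_{j}|\leq9^{m}.
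\]
Substitute $y=(x-w)/(x_{*}-w)$, apply $T$ and divide by $\|S_{0,1}^{n}\|$. We get
\[
1\leq2\cdot9^{m}\max_{m\leq j\leq2m}\Big(\frac{2\zeta}{|x_{*}-w|}\Big)^{j}.
\]
This forces $|x_{*}-w|\leq40\zeta$. Since $\zeta$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
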